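\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kl}{K^{(\ell)}}

\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\chr{char}

\begin{document}

\title[Short proofs for the Sylow subgroups of $\Gal(\QQ)$]{Short proofs of two theorems on the Sylow subgroups of $\Gal(\QQ)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $\ell$, an $\ell$-Sylow subgroup of $\Gal(\QQ)$ has the form $F\rtimes\ZZ_\ell$. According to Bary-Soroker, Jarden, and Neftin, all finite split embedding problems of $\ZZ_\ell$-groups for $F$ have proper solutions. We prove this, over any Hilbertian field, without patching or ample fields. We also obtain their description of the indecomposable summands of $F/F^\ell[F,F]$ directly from Brauer groups and units.
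\end{abstract}

\maketitle

\section{Introduction}

The absolute Galois group $\Gal(K)$ of a number field $K$ can be studied one prime at a time, through its \textbf{$\ell$-Sylow subgroups}. For $\ell$-adic fields these subgroups were determined by Labute \cite{Lab}. For number fields they were investigated by Bary-Soroker, Jarden, and Neftin \cite{BJN}. The purpose of this paper is to give simpler proofs of the two main theorems of \cite{BJN}.

Let $K$ be a number field, $\ell$ an odd prime, and $\Kl$ the fixed field of an $\ell$-Sylow subgroup of $\Gal(K)$. Put $L=\Kl(\mu_{\ell^\infty})$, $F=\Gal(L)$, and $Z=\Gal(L/\Kl)\cong\ZZ_\ell$. Each lift $\sigma$ of a generator of $Z$ gives a \textbf{cyclotomic decomposition}
\begin{equation}\label{eq:dec}
\Gal(\Kl)=F\rtimes Z.
\end{equation}
Both theorems concern the resulting action of $Z$ on $F$.

A \textbf{$Z$-group} is a profinite group on which $Z$ acts continuously. A \textbf{finite $Z$-embedding problem} for $F$ consists of $Z$-equivariant epimorphisms $\alpha\colon F\to\Gamma$ and $\beta\colon G\to\Gamma$, with $G$ a finite $Z$-group. As $F$ is pro-$\ell$, it is understood that $G$ is an $\ell$-group. The problem is \textbf{split} if $\beta$ has a $Z$-equivariant homomorphic section. A \textbf{proper solution} is a $Z$-equivariant epimorphism $\gamma\colon F\to G$ with $\beta\circ\gamma=\alpha$.

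\begin{theorem}[{\cite[Theorem~1.2]{BJN}}]\label{thm:split}
Each finite split $Z$-embedding problem for $F$ has a proper solution. In particular, taking $\Gamma=1$, the finite $Z$-quotients of $F$ are all the finite $\ell$-groups with a $Z$-action.
\end{theorem}

The proof in \cite{BJN} uses Colliot-Th\'el\`ene's observation that $\Kl$ is ample \cite{CT}, Pop's theorem on split embedding problems over ample fields \cite{Pop}, and Hilbert irreducibility. The same route to Galois groups over fields of degree prime to $\ell$ appears in \cite[\S2, Remark~(3)]{CT}. Its difficulty lies in Pop's theorem, which is proved by patching. Over global fields one could instead use Shafarevich's difficult theorem on split embedding problems with nilpotent kernel, see \cite{SW}.

Patching serves to produce a $G$-cover of the projective line. Our point is that a $G$-cover of any curve with a rational point is enough, and that one can write such a cover down. By Riemann--Roch the curve has a function of degree prime to $\ell$. Specializing this function solves the embedding problem over an extension of degree prime to $\ell$, and passing to such an extension does not change the Sylow subgroup.

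We also prove a short lemma on $\ell$-groups which prescribes the image of $\sigma$. It makes the solution equivariant for every choice of $\sigma$ in \eqref{eq:dec}.\footnote{In the arXiv version of \cite{BJN}, whose numbering we follow, the solution is the restriction to $F$ of an epimorphism $F\rtimes Z\to G\rtimes Z$. That epimorphism sends $\sigma$ to $a\sigma$ for some $a\in\ker\beta$, and its restriction is equivariant only if $a$ is central in $G$. This point is not addressed there.}

The second theorem concerns the $Z$-module $\overline F=F/F^\ell[F,F]$. A module $M$ has \textbf{multiplicity} $\kappa$ in $\overline F$ if $\overline F\cong M^\kappa\times M'$ and $M$ is not a direct summand of $M'$.

\begin{theorem}[{\cite[Theorem~1.3]{BJN}}]\label{thm:summands}
The modules $\FF_\ell[[Z]]$ and $\FF_\ell[Z/\ell^nZ]$, $n\ge0$, have multiplicity $\omega$ in $\overline F$, and $\overline F$ has no other indecomposable direct summands.
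\end{theorem}

In \cite{BJN} this is proved by computing Ulm invariants, using a local global principle derived from Poitou--Tate duality together with local and global Iwasawa theory. We observe instead that the dual of $\overline F$, taken modulo $\sigma^{\ell^n}-1$, is the $\ell$-torsion of a Brauer group. The Albert--Brauer--Hasse--Noether theorem shows that it is a permutation module, and the finite summands can be read off. The summands $\FF_\ell[[Z]]$ come from Dirichlet's unit theorem. For related results on finite cyclic extensions see \cite{MSS}.

We prove both theorems in the wider generality considered in \cite{BJN}: the first over Hilbertian fields (Theorem~\ref{thm:hilbert}), and the second over global fields (Theorem~\ref{thm:global}). The two proofs are independent of each other and use no result of \cite{BJN}.

\section{Embedding problems}

\subsection{Hilbertian fields}\label{sec:hilb}
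Let $k$ be a Hilbertian field, for example a global field. Then $k$ is infinite and has the following standard properties, see \cite[\S12.1, Corollary~12.2.3, and Lemma~13.1.1]{FJ}.
\begin{enumerate}
\item[(H1)] Every finite separable extension of $k$ is Hilbertian.
\item[(H2)] If $\Omega/k(x)$ is finite and separable, then for some $c\in k$ the place $x=c$ is \textbf{inert} in $\Omega$. That is, it has a unique extension to $\Omega$, whose residue field is separable of degree $[\Omega:k(x)]$ over $k$.
\item[(H3)] If $N/k$ is finite and Galois and $d\geq1$, then some monic separable polynomial of degree $d$ in $k[X]$ has Galois group $S_d$ over $N$.
\end{enumerate}
Here (H2) is the definition of a Hilbertian field, applied to a primitive element of $\Omega/k(x)$, and (H3) is obtained by specializing the general polynomial of degree $d$.

\subsection{Solutions over curves}
The next lemma takes the place of Pop's theorem. Its ingredients are classical. Passing from a symmetric group to the fixed field of a subgroup goes back to Hilbert and Noether. Joining two prescribed fibers by a pencil of polynomials is familiar from the Beckmann--Black problem, for which see \cite{Deb}.

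\begin{lemma}\label{lem:curve}
Let $N/k$ be a finite Galois extension of a Hilbertian field, with group $\Gamma$. Let $G$ be a finite group containing $\Gamma$, and $\beta\colon G\to\Gamma$ a homomorphism which is the identity on $\Gamma$. Then there are a function field $E/k$ of one variable with a place of degree one, and a Galois extension $\Omega/E$ with group $G$, such that $N\subseteq\Omega$ and each $g\in G$ acts on $N$ as $\beta(g)$.
\end{lemma}

\begin{proof}
If $N=k(\theta)$, the elements $\theta+c$, $c\in k$, provide infinitely many free $\Gamma$-orbits in $N$. Hence there are distinct elements $a_g\in N$, $g\in G$, with $\tau(a_g)=a_{\tau g}$ for all $\tau\in\Gamma$. Put $d=|G|$ and $f_0=\prod_g(X-a_g)\in k[X]$. Choose $f_1\in k[X]$ of degree $d$ as in (H3), and let
\[
f=(1-t)f_0+tf_1\in k[t][X].
\]
This polynomial is monic in $X$. By Hensel's lemma, for each $g$ it has a unique root $y_g\in N[[t]]$ with constant term $a_g$. Let $\Gamma$ act on $N((t))$ coefficientwise. By uniqueness, $\tau(y_g)=y_{\tau g}$.

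The field $\Omega=N(t)(y_g:g\in G)$ is Galois over $k(t)$. The actions on the roots and on $N$ give an injection
\[
\Gal(\Omega/k(t))\longrightarrow\Sym(G)\times\Gamma.
\]
The specialization $t=1$ shows that $f$ has Galois group $S_d$ over $N(t)$, so this injection is onto. Thus $G$ acts faithfully on $\Omega$ over $k(t)$ by
\[
h(y_g)=y_{hg},\qquad h|_N=\beta(h)\qquad(h\in G).
\]
On $\Gamma$ this is the coefficientwise action. Therefore $E=\Omega^G$ satisfies $k(t)\subseteq E\subseteq k((t))$, and the $t$-adic valuation defines a place of $E$ of degree one.
\end{proof}

\subsection{Prescribing the image of an element}
The idea of solving a larger embedding problem, and then passing to a quotient in which an unwanted element dies, is Shafarevich's shrinking procedure \cite[\S2]{SW}. We prove the version we need by the group ring method of Olson \cite{Ol}. Related statements about polynomial maps appear in \cite{KS} and \cite{Ai}.

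\begin{lemma}\label{lem:shrink}
Let a group $\Delta$ act on a finite $\ell$-group $A$. Then there is a finite $\ell$-group $B$ with a $\Delta$-action such that every $b\in B$ lies in the kernel of some $\Delta$-equivariant epimorphism $B\to A$.
\end{lemma}

\begin{proof}
As $A$ is an $\ell$-group, the augmentation ideal $I$ of $\FF_\ell[A]$ is nilpotent, say $I^m=0$. In the group of all functions $\{0,1\}^m\to A$, let $B$ be the subgroup generated by the functions
\[
\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)\longmapsto a^{\varepsilon_i},\qquad a\in A,\quad 1\le i\le m.
\]
The group $\Delta$ acts on $B$ through the values. Evaluation at any $\varepsilon\ne0$ is a $\Delta$-equivariant epimorphism $B\to A$. So, given $b\in B$, it suffices to find $\varepsilon\neq0$ with $b(\varepsilon)=1$.

Writing $b$ as a product of generators, we have in $\FF_\ell[A]$
\[
b(\varepsilon)=\prod_j\bigl(1+\varepsilon_{i_j}(a_j-1)\bigr).
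\]
Since $I^m=0$, the right hand side is a polynomial of degree less than $m$ in $\varepsilon_1,\dots,\varepsilon_m$. Each of its monomials omits a variable, so
\[
\sum_{\varepsilon\in\{0,1\}^m}(-1)^{\varepsilon_1+\dots+\varepsilon_m}\,b(\varepsilon)=0.
\]
The elements of $A$ form a basis of $\FF_\ell[A]$, and $b(0)=1$. Hence $b(\varepsilon)=1$ for some $\varepsilon\ne0$ as well.
\end{proof}

\section{The cyclotomic decomposition}\label{sec:cyc}

We recall why \eqref{eq:dec} holds, in the generality of \cite{BJN}. Let $K$ be a field and $\ell\ne\chr K$ a prime, with $\sqrt{-1}\in K$ in case $\ell=2$ and $\chr K=0$. Define $\Kl$, $L$, $F$, and $Z$ as in the introduction, inside a separable closure of $K$.

The degree of $\Kl(\mu_\ell)/\Kl$ is a power of $\ell$ dividing $\ell-1$, so $\mu_\ell\subseteq\Kl$. Thus $Z$ is a closed subgroup of a group isomorphic to $\ZZ_\ell$. This group is $1+2\ell\ZZ_\ell$ in characteristic $0$, and $\Gal(\FF_p(\mu_{\ell^\infty})/\FF_p(\mu_\ell))$ in characteristic $p$. Hence $Z=1$ or $Z\cong\ZZ_\ell$. In the second case, any lift $\sigma\in\Gal(\Kl)$ of a generator of $Z$ generates a procyclic pro-$\ell$ group which maps onto $Z$, necessarily isomorphically. This gives \eqref{eq:dec}.

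Suppose that $K$ is a global field, and let $k$ be a finite extension of $K(\mu_\ell)$ in $\Kl$. Then $k(\mu_{\ell^\infty})/k$ is an infinite pro-$\ell$ extension, while $\Kl/k$ has degree prime to $\ell$. The two are therefore linearly disjoint, and restriction gives
\begin{equation}\label{eq:Z}
Z\cong\Gal(k(\mu_{\ell^\infty})/k)\cong\ZZ_\ell .
\end{equation}

\section{Split $Z$-embedding problems}

In this section $K$ is a Hilbertian field, $\ell$ is any prime, and $P$ is an $\ell$-Sylow subgroup of $\Gal(K)$. In view of \S\ref{sec:cyc}, the following statement contains Theorem~\ref{thm:split} and its extension to Hilbertian fields \cite[Theorem~4.1]{BJN}.

\begin{theorem}\label{thm:hilbert}
Let $P=F\rtimes Z$ be any decomposition into closed subgroups with $Z$ procyclic. Then each finite split $Z$-embedding problem for $F$ has a proper solution.
\end{theorem}

We begin with a new proof of the corresponding statement for $P$ itself, which is \cite[Proposition~4.2]{BJN}.

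\begin{proposition}\label{prop:sylow}
Let $\phi\colon P\to\Gamma$ be an epimorphism and $\beta\colon G\to\Gamma$ a split epimorphism of finite $\ell$-groups. Then there is an epimorphism $\psi\colon P\to G$ with $\beta\circ\psi=\phi$.
\end{proposition}

\begin{proof}
View $\Gamma$ as a subgroup of $G$ via a section of $\beta$. Choose an open normal subgroup $H$ of $\Gal(K)$ with $H\cap P\le\ker\phi$, and extend $\phi$ to $HP$ by letting it be trivial on $H$. Then $HP=\Gal(k)$, where $k$ is Hilbertian by (H1), and $\phi$ identifies $\Gamma$ with the group of a Galois extension $N/k$.

Let $\Omega/E$ be as in Lemma~\ref{lem:curve}, and let $\mathfrak p$ be a place of $E/k$ of degree one. By the Riemann--Roch theorem, for every large $n$ there is an $x\in E$ with pole divisor $n\mathfrak p$, and then $[E:k(x)]=n$ \cite[Proposition~1.6.6 and Theorem~1.4.11]{St}. Take for $n$ a prime different from $\ell$ and from $\chr k$. Then $\Omega/k(x)$ is separable, so by (H2) some place $x=c$ is inert in $\Omega$.

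Let $k'\subseteq\Omega'$ be the residue fields of $E\subseteq\Omega$ above this place. By inertness, $[k':k]=n$ and $\Omega'/k'$ is Galois with group $G$. The residue map embeds $N$ into $\Omega'$, compatibly with $G$. Embedding $\Omega'$ over $N$ into the separable closure of $k$, we obtain an epimorphism
\[
\psi_0\colon\Gal(k')\to G\qquad\text{with}\qquad\beta\circ\psi_0=\phi|_{\Gal(k')}.
\]

The index of $\Gal(k')$ in $\Gal(k)$ is prime to $\ell$. By Sylow's theorem, there is a $\tau\in\Gal(k)$ such that $\tau P\tau^{-1}$ is an $\ell$-Sylow subgroup of $\Gal(k')$. Its image under $\psi_0$ is an $\ell$-Sylow subgroup of $G$, that is, $G$ itself. Hence
\[
\psi(u)=\phi(\tau)^{-1}\,\psi_0(\tau u\tau^{-1})\,\phi(\tau),\qquad u\in P,
\]
defines an epimorphism $P\to G$ with $\beta\circ\psi=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $(\alpha\colon F\to\Gamma,\ \beta\colon G\to\Gamma)$ be the given problem. Use an equivariant section to write $G=A\rtimes\Gamma$, where $A=\ker\beta$. Let $\sigma$ generate $Z$, let $\bar Z$ be the image of $Z$ in $\Aut(G)$, and put $\Delta=\Gamma\rtimes\bar Z$. Then $G\rtimes\bar Z=A\rtimes\Delta$, and $\alpha$ extends to an epimorphism $\phi\colon P\to\Delta$ with $\phi(\sigma)=\bar\sigma$.

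Take $B$ as in Lemma~\ref{lem:shrink}. By Proposition~\ref{prop:sylow}, $\phi$ lifts to an epimorphism $\psi\colon P\to B\rtimes\Delta$. Write $\psi(\sigma)=b\bar\sigma$ with $b\in B$, and choose a $\Delta$-equivariant epimorphism $B\to A$ which kills $b$. Composing $\psi$ with the induced map $B\rtimes\Delta\to A\rtimes\Delta$ gives an epimorphism
\[
\gamma\colon P\to A\rtimes\Delta=G\rtimes\bar Z
\]
which lifts $\phi$ and satisfies $\gamma(\sigma)=\bar\sigma$.

Since $\gamma$ lifts $\phi$, we have $\gamma(F)\le G$ and $\beta\circ\gamma|_F=\alpha$. Since $\gamma(\sigma)=\bar\sigma$, the map $\gamma|_F$ is $Z$-equivariant. Finally, $\gamma(F)\bar Z=\gamma(P)=G\rtimes\bar Z$, so $\gamma(F)=G$. Thus $\gamma|_F$ is a proper solution.
\end{proof}

\section{The summands of $F/F^\ell[F,F]$}

From now on $K$ is a global field, and $\ell$, $L$, $F$, $Z$, $\sigma$ are as in \S\ref{sec:cyc}. Theorem~\ref{thm:summands} is contained in the following.

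\begin{theorem}\label{thm:global}
Each module $\FF_\ell[Z/\ell^nZ]$, $n\geq0$, has multiplicity $\omega$ in $\overline F$. The module $\FF_\ell[[Z]]$ has multiplicity $\omega$ if $\chr K=0$, and multiplicity $0$ otherwise. There are no other indecomposable direct summands.
\end{theorem}

\subsection{$Z$-modules}
Put $T=\sigma-1$, so that $R=\FF_\ell[[Z]]=\FF_\ell[[T]]$. Let $V_m=R/T^mR$ for $m\ge1$, and let $V_\infty=\FF_\ell((T))/R$. Since $T^{\ell^n}=\sigma^{\ell^n}-1$, we have $V_{\ell^n}=\FF_\ell[Z/\ell^nZ]$. The Pontryagin dual of $V_m$ is $V_m$, and that of $R$ is $V_\infty$.

We write $X^{(\kappa)}$ for the direct sum of $\kappa$ copies of an $R$-module $X$, and $X[T^m]$ for the kernel of $T^m$ on $X$. We call $X$ \textbf{divisible} if $TX=X$. We use three standard facts.
\begin{enumerate}
\item[(M1)] The indecomposable torsion $R$-modules are the $V_m$ and $V_\infty$.
\item[(M2)] Every torsion $R$-module has the form $V_\infty^{(\kappa)}\oplus X'$, where $X'$ has no nonzero divisible submodule.
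\item[(M3)] If $V_m$ is a direct summand of $\bigoplus_iV_{m_i}$, where $m$ and all $m_i$ are finite, then $m=m_i$ for some $i$.
\end{enumerate}
For (M1) and (M2) see \cite[Theorems~3, 4, 10, and \S12]{Kap}. Fact (M3) is the Krull--Schmidt theorem, applied to a finite subsum containing $V_m$.

\begin{lemma}\label{lem:lift}
Let $X$ be an $R$-module and $q>m$. If $X/T^qX=A\oplus B$ with $A\cong V_m^{(\kappa)}$, then $X\cong A\oplus X'$ with $X'/T^qX'\cong B$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\to A$ be the projection and $X'$ its kernel. Lift a basis $(a_i)$ of the free $R/T^mR$-module $A\subseteq X/T^qX$ to elements $x_i\in X$. Then $T^mx_i=T^qy_i$ for some $y_i\in X$, so $a_i\mapsto x_i-T^{q-m}y_i$ defines a homomorphism $s\colon A\to X$. The map $\pi s-1$ sends $A$ into $TA$, hence is nilpotent. Thus $\pi s$ is invertible and $X=s(A)\oplus X'$. It follows that $T^qX=T^qX'$, and so $X'/T^qX'=B$.
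\end{proof}

As $\mu_\ell\subseteq\Kl$, Kummer theory identifies the dual of $\overline F$ with the countable torsion $R$-module
\[
D=\Hom(F,\mu_\ell)=L^\times/L^{\times\ell}.
\]
Write $\Kl$ as the union of global fields $K(\mu_\ell)=K_1\subseteq K_2\subseteq\cdots$. Below, $k$ denotes any of the $K_i$. Put $k_\infty=k(\mu_{\ell^\infty})$ and $D(k)=k_\infty^\times/k_\infty^{\times\ell}$, which is an $R$-module by \eqref{eq:Z}. The natural map $D(K_i)\to D(K_{i+1})$, followed by the norm, is multiplication by $[K_{i+1}:K_i]$. Both maps commute with $Z$, and this degree is prime to $\ell$. Hence there are $R$-modules $C_i$ with
\begin{equation}\label{eq:sum}
D(K_{i+1})=D(K_i)\oplus C_i,\qquad D=D(K_1)\oplus\bigoplus_{i\geq1}C_i.
\end{equation}
Let $k_n$ be the extension of $k$ of degree $\ell^n$ in $k_\infty$. The group $Z_n=\Gal(k_\infty/k_n)\cong\ZZ_\ell$ is generated by $\sigma^{\ell^n}$ and has cohomological dimension $1$.

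\subsection{Finite summands via Brauer groups}

\begin{proposition}\label{prop:brauer}
For every $n\ge0$, the module $D/T^{\ell^n}D$ is isomorphic to $W_n=\bigoplus_{j=0}^nV_{\ell^j}^{(\omega)}$.
\end{proposition}

\begin{proof}
The field $k_n$ has no real primes. By the Albert--Brauer--Hasse--Noether theorem \cite[Theorem~8.1.17]{NSW}, the local invariants give an exact sequence of $Z$-modules
\begin{equation}\label{eq:abhn}
0\longrightarrow\Br(k_n)[\ell]\longrightarrow\bigoplus_w\FF_\ell\xrightarrow{\ \Sigma\ }\FF_\ell\longrightarrow0,
\end{equation}
where $w$ runs over the nonarchimedean primes of $k_n$, which $Z$ permutes. Each orbit has the form $Z/\ell^jZ$ with $0\le j\le n$. By Chebotarev's density theorem, each $j$ occurs infinitely often. In particular $Z$ fixes some prime $w_0$, and forgetting the coordinate at $w_0$ gives
\[
\Br(k_n)[\ell]\cong\bigoplus_{w\ne w_0}\FF_\ell\cong W_n.
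\]

A nonarchimedean local field has only finitely many roots of unity, so every $w$ has infinite local degree in $k_\infty$. Restriction multiplies invariants by local degrees, and therefore \eqref{eq:abhn} gives $H^2(k_\infty,\mu_\ell)=\varinjlim\Br(k_n)[\ell]=0$. The Hochschild--Serre spectral sequence for $k_\infty/k_n$ now yields isomorphisms of $Z$-modules
\[
W_n\cong H^2(k_n,\mu_\ell)\cong H^1(Z_n,D(k))\cong D(k)/T^{\ell^n}D(k),
\]
the last one being evaluation of cocycles at $\sigma^{\ell^n}$.

Put $\bar C_i=C_i/T^{\ell^n}C_i$. By \eqref{eq:sum} and the above, $W_n\oplus\bar C_i\cong W_n$. As $W_n\cong W_n^{(\omega)}$, we conclude that
\[
D/T^{\ell^n}D\cong W_n\oplus\bigoplus_i\bar C_i\cong\bigoplus_i(W_n\oplus\bar C_i)\cong W_n.\qedhere
\]
\end{proof}

\subsection{Infinite summands via units}
The count of units in the next proof is a version modulo $\ell$ of a standard rank estimate in Iwasawa theory, cf.\ \cite[\S13.5]{Wa}.

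\begin{proposition}\label{prop:units}
The maximal divisible submodule of $D$ is isomorphic to $V_\infty^{(\omega)}$ if $\chr K=0$, and is zero otherwise.
\end{proposition}

\begin{proof}
Suppose $\chr K=0$. Let $[k:\QQ]=2r$, and let $U\subseteq D(k)$ be the image of the units of the ring of integers of $k_\infty$. By the inflation--restriction sequence, the map
\begin{equation}\label{eq:res}
k_n^\times/k_n^{\times\ell}\longrightarrow D(k)^{Z_n}=D(k)[T^{\ell^n}]
\end{equation}
is onto, and its kernel $H^1(Z_n,\mu_\ell)$ has order $\ell$. By Dirichlet's unit theorem, the units of $k_n$ span a subspace of dimension $r\ell^n$ in $k_n^\times/k_n^{\times\ell}$. Hence
\begin{equation}\label{eq:count}
\dim_{\FF_\ell}U[T^{\ell^n}]\ge r\ell^n-1\qquad\text{for all }n.
\end{equation}

By \eqref{eq:res} with $n=0$, every element of $U[T]$ is represented by some $a\in k^\times$. As $k_\infty/k$ is unramified outside $\ell$, the valuation of $a$ at each prime not above $\ell$ is divisible by $\ell$. Such elements lie in finitely many classes modulo $k^{\times\ell}$, by the unit theorem and the finiteness of the class group. So $U[T]$ is finite. By Nakayama's lemma the compact dual of $U$ is finitely generated over the discrete valuation ring $R$. Thus $U$ is the direct sum of $V_\infty^{(s)}$, for some finite $s$, and a finite module. Letting $n\to\infty$ in \eqref{eq:count} gives $s\ge r$.

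The field $K$ has extensions of arbitrarily large degree prime to $\ell$, and each has a conjugate inside $\Kl$. So $r$ is unbounded as $k$ runs through the $K_i$. Since $U\subseteq D$ and $D$ is countable, the assertion follows from (M2).

Suppose now that $\chr K>0$. Then $k_\infty$ is a function field of one variable in which every constant is an $\ell$-th power. Hence the kernel of the divisor map $D(k)\to\Div(k_\infty)/\ell\Div(k_\infty)$ is isomorphic to the $\ell$-torsion of the divisor class group, which is finite. The target is a direct sum of finite $R$-modules, one for each prime of $k$. So $D(k)$ has no nonzero divisible submodule, and by \eqref{eq:sum} neither does $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
By duality and (M1), it suffices to find the multiplicities of $V_\infty$ and of the $V_m$ in $D$, with direct sums in place of products. The multiplicity of $V_\infty$ is given by (M2) and Proposition~\ref{prop:units}.

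Let $m$ be finite, and choose $q=\ell^n>m$. If $V_m$ is a direct summand of a module $X$, then it is also a direct summand of $X/T^qX$. By Proposition~\ref{prop:brauer} and (M3), $V_m$ can therefore be a direct summand of $D$ only if $m$ is a power of $\ell$.

If $m=\ell^j$, then Proposition~\ref{prop:brauer} and Lemma~\ref{lem:lift} give
\[
D\cong V_m^{(\omega)}\oplus D',\qquad D'/T^qD'\cong\bigoplus_{0\le i\le n,\ i\ne j}V_{\ell^i}^{(\omega)}.
\]
By (M3) again, $V_m$ is not a direct summand of $D'$. Hence $V_m$ has multiplicity $\omega$. \qed

\end{document}
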